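# Boundedness of Hamiltonian GKM spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in each dimension, the compact positive monotone symplectic manifolds with a Hamiltonian GKM action have finitely many integral cohomology rings and complex cobordism classes. Their moment polytopes are projections of finitely many lattice polytopes. Nothing is assumed about the Euler characteristic, triples of weights, or finite stabilizers. The main step is a theorem of Matsusaka type which does not need monotonicity: the same finiteness holds for all Hamiltonian GKM spaces with integral symplectic class and bounded $\int_M\omega\,c_{n-1}$.

## 1. Introduction

A compact symplectic manifold $(M^{2n},\omega)$ is **positive monotone** if $c_1=[\omega]$. Smooth Fano varieties are the basic examples. By Kollár, Miyaoka and Mori [KMM], they form finitely many deformation families in each dimension. The proof first bounds a few intersection numbers and then applies Matsusaka's big theorem, in the form given in [KM]. For positive monotone symplectic manifolds the conclusion is false, as the examples of Fine and Panov [FP] show.

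In this paper we carry out both steps for Hamiltonian GKM spaces, at the level of moment polytopes and cohomology rings.

- We prove a *finiteness theorem for arbitrary Hamiltonian GKM spaces* whose invariant spheres have integral areas with bounded sum.
- We bound this sum *in terms of the dimension* in the positive monotone case.

### 1.1. Driving questions

Konstantis, Sabatini and Zoller [KSZ] ask the following about positive monotone Hamiltonian $T$-spaces of dimension $2n$ with isolated fixed points. We keep their letters.

- **(A)** Is the number of complex cobordism classes finite?
- **(B)** Do the moment polytopes fit into a fixed box, up to lattice automorphisms?
- **(C)** Are the Chern numbers bounded, and by what?
- **(D)** Is the Euler characteristic bounded?
- **(E)** Is the number of diffeomorphism types finite?

They answer (A)–(C) when the Euler characteristic is fixed and the action is GKM$_3$, meaning that any three weights at a fixed point are independent. Their argument uses the convexity of toric surfaces inside $M$, so it needs the GKM$_3$ condition. That condition already excludes the manifold of full flags in $\mathbb C^3$.

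Charton and Kessler [CK] treat all positive monotone GKM spaces of dimension six. Holmes [Ho] uses Gromov–Witten theory to bound the Chern numbers of certain invariant spheres in every dimension, and proves that these spheres connect all the fixed points.

We consider all **Hamiltonian GKM spaces**. These are the compact connected symplectic manifolds with an effective Hamiltonian torus action whose weights at each fixed point are *pairwise* independent.

### 1.2. Results

The **perimeter** of such a space is
$$\operatorname{per}(M)=\int_M\omega\,c_{n-1},$$
which is the total area of its invariant two-spheres.

A GKM action can be restricted to infinitely many subtori, so GKM graphs can only be finite in number up to projection. A *model* is an abstract GKM graph with an integral moment map (Definition 2.1).

**Theorem A (Finiteness for bounded perimeter).** *Fix $n$ and $P$. Consider the Hamiltonian GKM spaces of dimension $2n$ with $[\omega]$ integral and $\operatorname{per}(M)\le P$.*

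1. *There is a finite list of models such that each of these spaces is a projection of one of them.*
2. *The triples $\big(H^*(M;\mathbb Z),[\omega],c(M)\big)$ fall into finitely many isomorphism classes.*

For toric manifolds, this is the finiteness of smooth polytopes with a bounded number of lattice points on their edges [B+]. Theorem A also applies to actions with no invariant Kähler structure.

To use it in the monotone case we prove the following estimate.

**Proposition 1.1.** *A positive monotone Hamiltonian GKM space of dimension $2n$ satisfies $\chi(M)\le(6n+4)\,n^{3n/2}$.*

**Theorem B (Finiteness in the monotone case).** *For each $n$, the positive monotone Hamiltonian GKM spaces of dimension $2n$ have finitely many integral cohomology rings with Chern classes, and hence finitely many complex cobordism classes. In particular their volumes, and all their Chern numbers, are bounded in terms of $n$.*

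Call a space **maximal** if its graph is not a projection of an abstract GKM graph whose labels generate a lattice of larger rank. The combinatorially maximal GKM$_3$ spaces of [KSZ] are maximal.

**Theorem C (Boundedness of the moment map).** *For each $n$ there are finitely many lattice polytopes with the following property. The moment polytope of every positive monotone Hamiltonian GKM space of dimension $2n$ is, up to translation, the image of one of them under a surjection of lattices. For a maximal space the surjection is an isomorphism.*

Thus (A), (B), (D) and the boundedness in (C) hold for all GKM actions. Some maximality condition is necessary in (B), by [KSZ, Section 4.2]. We also obtain (E) for formal manifolds (Corollary 6.2).

Two limitations should be stated. The proof of Theorem A passes to subsequences, so the bounds on the Chern numbers and on the box are not explicit. The questions also remain open here for actions with isolated fixed points that are not GKM.

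The proof of Theorem A uses only equivariant Morse theory and localization. From [KSZ] we take the idea of turning upper bounds into lower bounds by a formula for a sum of Chern numbers, and the use of extensions of graphs, which goes back to Kuroki [Ku]. Convexity is replaced by an inequality between Morse indices. This inequality cannot see a pair of nearly opposite weights that twist in opposite directions along a sphere. The central point of the paper is to exclude such pairs (Proposition 3.6).

Proposition 1.1 follows by counting zeros and poles in Givental's recursion [Gi]. The use of polynomiality of Gromov–Witten invariants to constrain GKM graphs appears earlier in [HM, Ho].

## 2. Preliminaries

### 2.1. GKM graphs

Let $M$ be a Hamiltonian GKM space for a torus $T$ with character lattice $\mathbb Z^r$. Its graph $\Gamma$ is connected and $n$-valent. The vertex set is $V=M^T$, and the edges are the invariant spheres.

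An oriented edge $e$ from $p$ to $q$ has a weight $\alpha(e)$ at $p$, an area $\omega(e)>0$, and a magnitude $m(e)$, the integral of $c_1$ over the sphere. We choose signs so that
$$\mu(q)-\mu(p)=\omega(e)\,\alpha(e).$$
By localization, $\operatorname{per}(M)$ is the sum of the areas of the unoriented edges.

The other edges at $p$ or $q$ are called **normal** to $e$, and so are their weights. There is a bijection $\delta\mapsto\delta'$ from the normal weights at $p$ to those at $q$ such that
$$\delta-\delta'=c_\delta\,\alpha(e),\qquad c_\delta\in\mathbb Z.$$
A choice of such a bijection for each unoriented edge is a **connection**, and the $c_\delta$ are its **line Chern numbers**. We have $m(e)=2+\sum_\delta c_\delta$.

Let $L\subset\mathbb Z^r$ be a sublattice, not necessarily saturated, and let $H_L\subset T$ be the common kernel of its elements. The components of $M^{H_L}$ are the **faces** of $M$ for $L$. The torus $T/H_L$, whose character lattice is $L$, acts on them with pairwise independent weights. Their graphs are the components of the subgraph of edges with weight in $L$.

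### 2.2. Equivariant cohomology

We use three standard facts. They do not require effectiveness, so they also apply to faces. Degrees are polynomial degrees, that is, half the cohomological ones.

**(F1)** [Ki, GKM] The ring $H_T^*(M;\mathbb Z)$ is free over $\mathbb Z[t]=H^*(BT;\mathbb Z)$, and its quotient by $(t)$ is $H^*(M;\mathbb Z)$. It embeds in the ring of maps $V\to\mathbb Z[t]$. Rationally, the image consists of the maps $x$ with $x(p)\equiv x(q)\bmod\alpha(e)$ for every edge $e$ from $p$ to $q$.

**(F2)** [Ki]; see also [GT]. Let $\xi\in\mathfrak t$ be nonzero on all weights, and call $\xi(\mu(v))$ the *level* of $v$. For each vertex $p$ there is a homogeneous **flow-up class** $x_p$ such that:

- $x_p(p)$ is the product of the weights at $p$ on which $\xi$ is negative;
- $x_p(v)=0$ for all $v\ne p$ whose level is at most that of $p$.

These classes form a basis.

**(F3)** [GS, GHS] Summing over unoriented edges,
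$$\sum_e m(e)=\sum_{j=0}^n b_{2j}(M)\Big(6\big(j-\tfrac n2\big)^2-\tfrac n2\Big).$$
This is the formula in [KSZ, Section 3], rewritten using Poincaré duality. Since there are $n\chi/2$ edges, it gives
$$\sum_e\big(m(e)+1\big)\ge0,\qquad \sum_e m(e)\le\tfrac32n^2\chi(M).\tag{1}$$

### 2.3. Models

An *abstract GKM graph* is a connected regular graph with labels $\tilde\alpha(e)$ in a lattice. The labels change sign when an edge is reversed, are pairwise independent at each vertex, and admit a connection.

**Definition 2.1.** A **model** is an abstract GKM graph whose labels generate a lattice $\Lambda$, together with positive integers $w(e)$ and a map $\tilde\mu\colon V\to\Lambda$ such that $\tilde\mu(q)-\tilde\mu(p)=w(e)\tilde\alpha(e)$ along each edge.

A Hamiltonian GKM space is a **projection** of the model if it has the same underlying graph, $\omega(e)=w(e)$, and $\alpha=\rho\circ\tilde\alpha$ for a homomorphism $\rho\colon\Lambda\to\mathbb Z^r$.

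In this situation $\rho$ is surjective, because the action is effective. Moreover $\mu|_V=\rho\circ\tilde\mu$ up to translation.

## 3. A bound on the line Chern numbers

In Sections 3 and 4, all spaces have dimension $2n$, integral symplectic class and perimeter at most $P$. Hence $1\le\omega(e)\le P$, and there are at most $P$ edges. The constants $K_i$ depend only on $n$ and $P$.

### 3.1. Counting negative weights

Let $e$ be an edge from $p$ to $q$, with weight $\alpha$. Let $L\ni\alpha$ be a sublattice of rank at most two, and let $\xi$ be a real linear form on $L$ with $\xi(\alpha)=1$.

Write $\nu_p(L,\xi)$ for the number of normal weights $\delta\in L$ at $p$ with $\xi(\delta)<0$, and define $\nu_q(L,\xi)$ likewise. Call $(L,\xi)$ **regular** if no normal weight $\delta\in L$ at $p$ or $q$ has $\xi(\delta)\in[-\omega(e),0]$.

**Lemma 3.1.** *If $(L,\xi)$ is regular, then $\nu_q(L,\xi)\le\nu_p(L,\xi)$.*

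*Proof.* Work in the face for $L$ that contains $e$. Perturb $\xi$ so that it is nonzero on all weights of this face.

The class $x_p$ has degree $\nu_p$, and $x_p(p)$ is not divisible by $\alpha$. Hence $x_p(q)\neq0$ by (F1).

Let $\delta$ be a negative normal weight at $q$. Its edge has area at least $1$ and $\xi(\delta)<-\omega(e)$, so this edge ends below the level of $p$. The class $x_p$ vanishes at the endpoint, so $\delta$ divides $x_p(q)$. Thus $x_p(q)$ has $\nu_q$ pairwise independent linear factors. ∎

For a face $Y$ containing $e$, let $m_Y(e)$ be the magnitude of $e$ computed in $Y$.

**Lemma 3.2.** *If $Y$ is a face for a lattice $L$ of rank two, then $|m_Y(e)|\le K_1$ for every edge $e$ of $Y$.*

*Proof.* Let $\xi$ range over the line of forms on $L$ with $\xi(\alpha)=1$, and put
$$L_\xi=\{\delta\in L:\xi(\delta)\in\mathbb Z\}.$$
For a normal weight $\delta\in L$ at $p$, the map $\xi\mapsto\xi(\delta)$ is a bijection from this line to $\mathbb R$. Also $\xi(\delta')=\xi(\delta)-c_\delta$. Therefore
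$$c_\delta=\sum_{\xi\,:\,\delta\in L_\xi}\big(\mathbf 1[\xi(\delta')<0]-\mathbf 1[\xi(\delta)<0]\big).$$
Summing over $\delta$ gives
$$m_Y(e)-2=\sum_\xi\big(\nu_q(L_\xi,\xi)-\nu_p(L_\xi,\xi)\big).$$

The pair $(L_\xi,\xi)$ fails to be regular only if some normal weight takes one of the values $-\omega(e),\dots,-1,0$. This happens for at most $2n(P+1)$ forms $\xi$. Each of these contributes at most $n$, and the other terms are nonpositive by Lemma 3.1. So $m_Y(e)\le2+2n^2(P+1)$.

This upper bound holds for each of the at most $P$ edges of $Y$. The first inequality in (1), applied to $Y$, now gives a lower bound. ∎

For a class $\gamma\in\mathbb Z^r/\mathbb Z\alpha$ of infinite order, let $d(\gamma)$ be the sum of the $c_\delta$ over the normal weights at $p$ that lie in $\gamma$ or $-\gamma$.

**Lemma 3.3.** *We have $|d(\gamma)|\le K_2$.*

*Proof.* Apply Lemma 3.2 to the lattice generated by $\alpha$ and a representative of $\gamma$. This gives
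$$\Big|\sum_{k\ge1}d(k\gamma)\Big|\le K_1+2.$$
Fewer than $n$ pairs $\pm\gamma$ contain a normal weight. List them so that the proper multiples of a pair come before it. By induction, the $i$-th pair has $|d(\gamma)|\le2^{i-1}(K_1+2)$. ∎

**Lemma 3.4.** *Let $L$ have rank two, with integral coordinates $(x,h)$ in which $\alpha=(k,0)$ and $k\ge1$. Put*
$$\xi_\theta(x,h)=(x-\theta h)/k,\qquad\varphi(\theta)=\nu_q(L,\xi_\theta)-\nu_p(L,\xi_\theta).$$
*Then the set $\{\theta\in\mathbb R:\varphi(\theta)\ne0\}$ has measure at most $kK_3$.*

*Proof.* A normal weight $\delta=(x,h)$ has $h\neq0$. Together with $\delta'$ it contributes $kc_\delta/|h|$ to $\int\varphi$. The number $|h|$ is the same for all weights in a pair of classes $\pm\gamma$. So Lemma 3.3 gives $|\int\varphi|\le nkK_2$.

The pair $(L,\xi_\theta)$ is regular outside a set of measure at most $2nkP$. On that set $\varphi\le n$, and elsewhere $\varphi\le0$ by Lemma 3.1. Hence
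$$\int|\varphi|\le nkK_2+4n^2kP.$$
The function $\varphi$ takes integer values, so the claim follows. ∎

Lemma 3.4 does not yet bound the line Chern numbers. Normal weights $\beta$ and $\alpha-\beta$ could have line Chern numbers $c$ and $-c$, with $c$ very large, while $\varphi$ vanishes outside two short intervals. To exclude this we pass to a limit.

### 3.2. The limit lattice

Let $(M_j)$ be a sequence of spaces as above, with weights $\alpha_j$. We pass to subsequences without changing notation. We may assume that the rank $r$, the unlabelled graph $\Gamma$ and the areas $\omega(e)$ do not depend on $j$.

Let $F$ be the free abelian group on the oriented edges, and extend $\alpha_j$ linearly to $F$. By a diagonal argument, we may assume that each $u\in F$ satisfies either $\alpha_j(u)=0$ for all large $j$, or $\alpha_j(u)\ne0$ for all large $j$. The elements of the first kind form a saturated, finitely generated subgroup $R$.

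Put $\Lambda=F/R$, and let $\tilde\alpha(e)\in\Lambda$ be the class of $e$. After discarding finitely many terms, we have $\alpha_j=\rho_j\circ\tilde\alpha$ for homomorphisms $\rho_j\colon\Lambda\to\mathbb Z^r$. By construction,
$$0\neq u\in\Lambda\quad\Longrightarrow\quad\rho_j(u)\ne0\ \text{ for all large }j.\tag{2}$$

The labels $\tilde\alpha$ change sign under reversal and are pairwise independent at each vertex. The sum of $\omega(e)\,e$ around any cycle lies in $R$, so a map $\tilde\mu$ as in Definition 2.1 exists. To obtain a model, it remains to find a connection.

Let $L\subset\Lambda$ be a lattice of rank two containing two labels at a common vertex. Each $\rho_j$ is injective on $L$, and we identify $L$ with $\rho_j(L)$. We may assume that the set of edges with $\alpha_j(e)\in\rho_j(L)$ does not depend on $j$. For such an edge, let $\lambda_j(e)\in L$ be its weight.

Call such an edge **short** if $\tilde\alpha(e)\in L$, and **long** otherwise. For a short edge, $\lambda_j(e)=\tilde\alpha(e)$ is constant. For a long edge, $\lambda_j(e)$ tends to infinity by (2), and we may assume that its direction converges.

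A real linear form $\xi$ on $L$ is **admissible** if it is nonzero on $L\setminus\{0\}$ and on these limit directions. In that case, for each long edge, $\xi(\lambda_j(e))$ tends to $+\infty$ or to $-\infty$.

Fix an admissible $\xi$ and a component $C$ of the graph of short edges. Let $Y_j$ be the face of $M_j$ for $\rho_j(L)$ that contains $C$. For $v\in C$, let $A_v$ be the product of the negative long weights $\lambda_j(e)$ at $v$, and put $a_v=\deg A_v$.

**Lemma 3.5.** *For large $j$ and all $u,v\in C$, the flow-up class $x_u$ of $Y_j$ has $x_u(v)$ divisible by $A_v$.*

*Proof.* The differences between levels of vertices of $C$ do not depend on $j$. So for large $j$, every negative long edge at $v$ ends below the level of $u$, where $x_u$ vanishes. Apply (F1). ∎

Suppose that a short edge $e$ from $v$ to $w$ has a bijection of normal edges under which the labels $\tilde\alpha$ are congruent modulo $\mathbb Z\tilde\alpha(e)$. Corresponding weights then differ by a multiple of $\alpha_j(e)$ that is independent of $j$. So the bijection preserves short edges, long edges, and, for large $j$, the signs of the long weights. Consequently
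$$a_v=a_w,\qquad A_v\equiv A_w\not\equiv0\pmod{\tilde\alpha(e)}.\tag{3}$$

### 3.3. Existence of a connection

**Proposition 3.6.** *The labelled graph $(\Gamma,\tilde\alpha)$ admits a connection.*

*Proof.* Let $f$ be an edge normal to $e$. Call $(e,f)$ a **bad pair** if the coset $\tilde\alpha(f)+\mathbb Z\tilde\alpha(e)$ contains different numbers of normal labels at the two ends of $e$. We must show that there is no bad pair.

Suppose there is one. Fix a norm on $\mathbb R^r$. After passing to a subsequence, we can choose a bad pair $(e,f)$ that maximizes $|\alpha_j(f)|$ among all bad pairs, for every $j$. Put $b_j=|\alpha_j(f)|$.

*Step 1: every bad pair $(e',f')$ satisfies $|\alpha_j(e')|=o(b_j)$.*

The coset $\alpha_j(f')+\mathbb Z\alpha_j(e')$ contains equally many normal weights of $M_j$ at the two ends of $e'$. These weights split into classes modulo $\mathbb Z\tilde\alpha(e')$, and the class of $f'$ is unbalanced. So another class is unbalanced too.

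This gives a bad pair $(e',f'')$ and an integer $c_j$ with
$$\alpha_j(f')-\alpha_j(f'')=c_j\,\alpha_j(e'),\qquad\tilde\alpha(f')-\tilde\alpha(f'')\notin\mathbb Z\tilde\alpha(e').$$
There are finitely many possibilities for $f''$, so $|c_j|\to\infty$ by (2). By maximality, $|c_j|\,|\alpha_j(e')|\le2b_j$. This proves Step 1.

Now apply Section 3.2 to $L=\mathbb Z\tilde\alpha(e)\oplus\mathbb Z\tilde\alpha(f)$, with coordinates $(x,h)$ in this basis. Let $C$ be the component containing $e$. We call $h$ the *height*, and we call a short edge *horizontal* if its height is zero.

By Step 1, a short edge of height $h$ has weight of norm $(|h|+o(1))\,b_j$ in $M_j$. Step 1 and the maximality of $b_j$ therefore give two facts.

- **(a)** A short edge that is not horizontal is not the first member of a bad pair.
- **(b)** For each $h\ge2$, the two ends of $e$ have equally many short edges of height $h$.

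Choose an irrational number $\theta$ that exceeds all finite slopes $x/h$ of short weights and all finite limits of slopes of long weights. The form $\xi(x,h)=x-\theta h$ is admissible. A short weight with $h\ne0$ is negative exactly when $h>0$. Let $s_v$ be the number of short edges at $v$ of positive height.

*Step 2: for a short edge from $v$ to $w$ in $C$,*
$$\begin{aligned}a_v&=a_w&&\text{if it is not horizontal,}\\ a_v+s_v&=a_w+s_w&&\text{if it is horizontal.}\end{aligned}\tag{4}$$

The first line follows from (a) and (3).

For the second, orient the edge so that its label is $(k,0)$ with $k\ge1$. Let $\varphi_j$ be the function of Lemma 3.4 for $M_j$. It jumps only at slopes of normal weights. By the choice of $\theta$, it is constant on $[\theta,\theta+kK_3+1]$ for large $j$. By Lemma 3.4 it vanishes there. The equation $\varphi_j(\theta)=0$ is the second line of (4).

*Step 3: the function $a$ is constant on $C$.*

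Among the vertices of $C$ that minimize $a$, choose one, $u$, of lowest level. A negative short edge from $u$ ends at a vertex $w$ of lower level, so $a_w>a_u$. By (4), such an edge must be horizontal. Hence $s_u=0$.

But a horizontal edge from $u$ to $w$ then gives $a_w=a_u-s_w\le a_u$. So $u$ has no negative short edge at all, and the class $x_u$ of $Y_j$ has degree $a_u$.

For $v\in C$ we have $a_v\ge a_u$. By Lemma 3.5, $x_u(v)$ is a scalar multiple of $A_v$, and it is zero if $a_v>a_u$.

If $x_u(v)\ne0$, then no short weight at $v$ divides $x_u(v)$, by pairwise independence. By (F1), $x_u$ is then nonzero at all neighbours of $v$ in $C$. Since $x_u(u)\ne0$ and $C$ is connected, $x_u$ vanishes nowhere on $C$. Thus $a_v=a_u$ for all $v\in C$.

*Conclusion.* The edge $e$ is horizontal. By Step 3 and (4), its two ends have equally many short edges of positive height. By (b), they have equally many short edges of height one. These are exactly the normal edges with label in $\tilde\alpha(f)+\mathbb Z\tilde\alpha(e)$. So $(e,f)$ is not a bad pair, a contradiction. ∎

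*Proof of Theorem A(1).* There are countably many models. If no finite list sufficed, we could choose $M_j$ that is not a projection of any of the first $j$ models. By Section 3.2 and Proposition 3.6, infinitely many of the $M_j$ are projections of a single model. This is a contradiction. ∎

A connection on a model is also a connection on each of its projections, with the same line Chern numbers. We obtain the following.

**Corollary 3.7.** *The graph of $M$ has a connection whose line Chern numbers are bounded in terms of $n$ and $P$.*

The connection has to be chosen. An example in [KSZ, Section 3] shows that other connections on such graphs can have unbounded line Chern numbers.

## 4. Cohomology rings

A model determines the Chern numbers of its projections by localization. It is less clear that it determines their cohomology, because a projection can create new linear relations among the weights.

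We keep the sequence $(M_j)$ and the model from Section 3.2. Put $S=\operatorname{Sym}(\Lambda\otimes\mathbb Q)$. Let $\mathcal H$ be the ring of maps $V\to S$ that satisfy the congruences modulo $\tilde\alpha(e)$ along all edges.

### 4.1. Rational coefficients

There are finitely many planes $\Pi\subset\Lambda\otimes\mathbb Q$ spanned by two labels at a vertex. Apply Section 3.2 to each lattice $\Pi\cap\Lambda$. Then choose a real linear form $\xi$ on $\Lambda$ that is admissible on all of them and nonzero on all labels. Order $V$ by the values of $\xi\circ\tilde\mu$, breaking ties arbitrarily.

**Proposition 4.1.** *For each $p\in V$ there is a homogeneous $\tilde x_p\in\mathcal H$ which vanishes at all vertices before $p$, and whose value at $p$ is the product of the negative labels at $p$.*

The reduction to planes in the proof is the principle of Guillemin and Zara [GZ]. We include a short argument for it.

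*Proof.* First let $C$ be a component of the subgraph of edges with labels in a plane $\Pi$. These are the short edges for $\Pi\cap\Lambda$. By Proposition 3.6, formula (3) holds along all of them.

Fix a large $j$. For $u,v\in C$, put $y_u(v)=x_u(v)/A_v$, which is a polynomial by Lemma 3.5. By (3), the map $y_u$ satisfies the congruences along $C$. It vanishes before $u$, and $y_u(u)$ is the product of the negative labels of $C$ at $u$.

It follows that $C$ has the following *extension property*: any $S$-valued map on an initial segment of $C$ that satisfies the congruences there extends to $C$. Indeed, at the first vertex $u$ where such a map is nonzero, its value is divisible by $y_u(u)$. Subtracting a multiple of $y_u$ and repeating expresses the map as a combination of the $y_u$.

Now construct $\tilde x_p$ one vertex at a time. Let $q$ come after $p$, and let $\delta_1,\dots,\delta_s$ be the negative labels at $q$. The values already chosen prescribe an element
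$$g\in\bigoplus_i S/(\delta_i).$$
We must show that $g$ lies in the subring $B=S/(\delta_1\cdots\delta_s)$.

The ring $B$ is reduced and Cohen–Macaulay, and $g$ lies in its total ring of fractions. So it suffices to check the claim after localizing at each prime $\mathfrak p\subset S$ of height at most two.

If $\mathfrak p$ contains at most one $\delta_i$, there is nothing to prove. Otherwise the $\delta_i$ in $\mathfrak p$ are exactly the negative labels at $q$ in some plane $\Pi$. The extension property for that plane solves the corresponding congruences.

Hence $g$ lifts to $S$. We let $\tilde x_p(q)$ be the homogeneous part of a lift in the required degree. ∎

The same subtraction argument shows that the $\tilde x_p$ form an $S$-basis of $\mathcal H$. Put
$$\mathcal A=\mathcal H\otimes_S\mathbb Q.$$

**Corollary 4.2.** *Each $\rho_j$ induces a ring isomorphism $\mathcal A\cong H^*(M_j;\mathbb Q)$. The elements of $\mathcal A$ corresponding to $[\omega]$, to the Chern classes and to the class of a point do not depend on $j$.*

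*Proof.* By (F1), the maps $\rho_j(\tilde x_p)$ lie in $H_T^*(M_j;\mathbb Q)$. Their matrix of values is triangular. Its determinant is $\pm\prod_e\alpha_j(e)$, where the product is over unoriented edges.

A basis of flow-up classes of $M_j$ has the same determinant up to sign. So the $\rho_j(\tilde x_p)$ also form a basis, which proves the first claim.

The class $[\omega]$ comes from $-\tilde\mu$. The Chern classes come from the elementary symmetric polynomials in the labels at each vertex. The class of a point comes from the map supported at one vertex whose value is the product of all labels there. ∎

### 4.2. Integral coefficients

The finite stabilizers of the $M_j$ may have unbounded order. The next result shows that they do not produce unbounded denominators. Related uses of the fixed sets of finite subgroups appear in [Zo].

**Proposition 4.3.** *There is an integer $N\ge1$ such that $N^n\rho_j(\tilde x_p)\in H_T^*(M_j;\mathbb Z)$ for all $j$ and $p$.*

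*Proof.* For a connected subgraph $\Delta\subset\Gamma$, let $\Lambda_\Delta$ be the group generated by its labels. Consider the maps from the vertices of $\Delta$ to $\operatorname{Sym}(\Lambda_\Delta\otimes\mathbb Q)$ that satisfy the congruences along $\Delta$. They form a finitely generated module. Choose a finite homogeneous generating set $G(\Delta)$, taking $G(\Gamma)=\{\tilde x_p\}$, and $G(\Delta)=\{1\}$ when $\Delta$ is a vertex.

Let $\Delta'\subset\Delta$ and $g\in G(\Delta)$. The ring $\operatorname{Sym}(\Lambda_\Delta\otimes\mathbb Q)$ is a polynomial extension of $\operatorname{Sym}(\Lambda_{\Delta'}\otimes\mathbb Q)$, and the congruences along $\Delta'$ can be checked coefficientwise. So $g|_{\Delta'}$ is a combination of the elements of $G(\Delta')$. There are finitely many triples $(\Delta,\Delta',g)$. We can therefore choose one integer $N$ such that each $Ng|_{\Delta'}$ is such a combination with coefficients in $\operatorname{Sym}_{\mathbb Z}(\Lambda_\Delta)$.

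Suppose that $\Delta$ is the graph of a face $Y\subset M_j$ of dimension $2k$. Let $T_Y$ be the quotient torus acting effectively on $Y$; its character lattice is $\rho_j(\Lambda_\Delta)$. We prove by induction on $k$ that
$$x:=N^k\rho_j(g)\in H^*_{T_Y}(Y;\mathbb Z)\qquad\text{for all }g\in G(\Delta).$$
The case $k=0$ is clear, and $Y=M_j$ gives the proposition.

Let $k>0$. By (F1), $x$ is a rational class. Fix a prime $\ell$, and let $Z\subset Y$ be the fixed set of the $\ell$-torsion subgroup of $T_Y$. The components of $Z$ are faces of smaller dimension. By induction and the choice of $N$, the class $x|_Z$ is integral.

The stabilizer of a point outside $Z$ lies in the kernel of a character that is not divisible by $\ell$. This character annihilates the equivariant cohomology of the orbit. By the Borel localization theorem, the restriction
$$H^*_{T_Y}(Y;\mathbb Z)\longrightarrow H^*_{T_Y}(Z;\mathbb Z)$$
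becomes an isomorphism after localizing at the prime ideal $\ell\,\mathbb Z[t]$.

So the coordinates of $x$ in an integral basis lie in
$$\mathbb Q[t]\cap\mathbb Z[t]_{\ell\mathbb Z[t]}=\mathbb Z_{(\ell)}[t].$$
This holds for every prime $\ell$, so $x$ is integral. ∎

*Proof of Theorem A(2).* Suppose that there is a sequence $(M_j)$ whose triples are pairwise non-isomorphic. Pass to a subsequence as above.

By Corollary 4.2, each $H^*(M_j;\mathbb Z)$ is a full lattice in the fixed algebra $\mathcal A$, and the Poincaré pairing on $\mathcal A$ does not depend on $j$. By Proposition 4.3, this lattice contains the fixed full lattice $\mathcal A_0$ spanned by the $N^n\tilde x_p$. The pairing is integral on $H^*(M_j;\mathbb Z)$, so
$$\mathcal A_0\subset H^*(M_j;\mathbb Z)\subset\mathcal A_0^\vee.$$
There are only finitely many such lattices. Since $[\omega]$ and $c(M_j)$ are fixed elements of $\mathcal A$, two of the triples coincide. This is a contradiction. ∎

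## 5. A bound on the Euler characteristic

In this section $M$ is positive monotone, so $m(e)=\omega(e)\ge1$ for every edge. Let $\varepsilon(v)$ be the product of the weights at $v$. Let $[v]$ be the equivariant class with value $\varepsilon(v)$ at $v$ and value zero at the other vertices.

### 5.1. The localization formula

We use the genus zero equivariant descendant invariants $\langle a\psi^k,b\rangle_d$, summed over the curve classes with first Chern number $d\ge1$. In the symplectic setting they are constructed by Hirschi [Hi]. We need two properties.

**Polynomiality.** For homogeneous classes $a$ and $b$, the invariant lies in $\mathbb Q[t]$ and is homogeneous of degree $\deg a+\deg b+k-(n-1+d)$.

**Localization** ([Hi, Theorem 5.23]; see also [LS] and [HM, Theorems 3.4 and 3.5]). The invariant is a sum over trees mapped to $\Gamma$, with two markings placed at vertices. Each edge of the tree lies over an edge $e$ and has a multiplicity $l\ge1$, with $\sum l\,m(e)=d$. A tree contributes the inverse of its number of automorphisms times the following factors.

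- Each edge contributes a nonzero element $h(e,l)\in\mathbb Q(t)$.
- A vertex over $v$ with $s$ edges and $s'$ markings contributes $\varepsilon(v)^{s-1}$, the values at $v$ of the inserted classes, and the integral over $\overline{\mathcal M}_{0,s+s'}$ of the inserted powers of $\psi$ times $\prod(\alpha(e)/l-\psi_e)^{-1}$. The product is over the edges leaving the vertex.

The unstable integrals are defined by
$$\int\frac1{w-\psi_1}=w,\qquad\int\frac1{(w_1-\psi_1)(w_2-\psi_2)}=\frac1{w_1+w_2},\qquad\int\frac{\psi_2^k}{w-\psi_1}=(-w)^k.$$
The first is over $\overline{\mathcal M}_{0,1}$, and the other two are over $\overline{\mathcal M}_{0,2}$.

Fix a vertex $p$. For each vertex $v$, define
$$J_v(z)=[p](v)+\sum_{d\ge1}Q^d\sum_{k\ge0}z^{-k-1}\big\langle[v]\psi^k,[p]\big\rangle_d.$$
The coefficient of $Q^d$ is homogeneous of degree $n-d$ in $(t,z)$. The following lemma is a form of Givental's recursion [Gi].

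**Lemma 5.1.** *Each coefficient of $J_v$ is a rational function of $z$. Its poles away from zero are simple, and lie at points $z=-\alpha(e)/l$ with $e$ an edge leaving $v$ and $l\ge1$. If $e$ ends at $w$, then*
$$\operatorname*{Res}_{z=-\alpha(e)/l}J_v=Q^{\,l\,m(e)}\,\varepsilon(v)\,h(e,l)\,J_w\big(-\alpha(e)/l\big).\tag{5}$$
*If $J_v\neq0$, its first nonzero coefficient has no pole at $z=0$.*

*Proof.* The first marking must lie over $v$. There are two kinds of trees.

Suppose first that this marking is alone on a leaf, attached by an edge $(e,l)$. The sum over $k$ produces the factor $(z+\alpha(e)/l)^{-1}$. Removing the leaf leaves a term of $J_w$, evaluated at $z=-\alpha(e)/l$. This point is not a pole of $J_w$, by pairwise independence of the weights at $w$. Together with the constant term, these trees give
$$R_v(z)=[p](v)+\sum_{e,l}\frac{Q^{\,l\,m(e)}\,\varepsilon(v)\,h(e,l)\,J_w(-\alpha(e)/l)}{z+\alpha(e)/l}.$$

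In every other tree, the vertex carrying the first marking is stable and has $s\ge1$ unmarked branches. The second marking lies at this vertex or on one further branch. These two possibilities sum to $R_v(-\psi_2)$. Hence
$$J_v(z)-R_v(z)=\sum_{s\ge1}\frac1{s!}\int_{\overline{\mathcal M}_{0,s+2}}\frac{R_v(-\psi_2)\prod_{i=3}^{s+2}U_v(\psi_i)}{z-\psi_1},$$
where $U_v$ is the sum of the contributions of unmarked branches.

In each degree, the right side is a polynomial in $1/z$. This proves the description of the poles and formula (5). The series $U_v$ is divisible by $Q$. So the right side vanishes if $R_v=0$, and otherwise has strictly larger order in $Q$ than $R_v$. The first nonzero coefficient of $J_v$ is therefore that of $R_v$, which is regular at $z=0$. ∎

### 5.2. Counting zeros and poles

**Proposition 5.2.** *For every vertex $p$, the average graph distance from $p$ to the vertices of $\Gamma$ is at most $3n/2$.*

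*Proof.* We first show that every $J_v$ is nonzero. Clearly $J_p\ne0$. If $J_v=0$ and $e$ joins $v$ to $w$, then (5) shows that each coefficient of $J_w$ vanishes at infinitely many points $z$. So $J_w=0$. The claim follows because $\Gamma$ is connected.

Write
$$J_v=Q^{D(v)}f_v+(\text{higher order terms}),\qquad f_v\ne0.$$
Every contributing tree joins $v$ to $p$, so $D(v)\ge\operatorname{dist}(p,v)$.

Let $P_v$ be the number of poles of $f_v$. Let $Z_v$ be the number of its zeros of the form $z=\alpha(e)/l$, with $e$ leaving $v$. Distinct pairs $(e,l)$ give distinct points, and none of them is a possible pole.

By Lemma 5.1, multiplying $f_v$ by $P_v$ linear forms $z+\alpha(e)/l$ gives a polynomial in $z$. The expansion of $f_v$ at infinity has coefficients in $\mathbb Q[t]$, so this polynomial lies in $\mathbb Q[t,z]$. It is nonzero, homogeneous of degree $n-D(v)+P_v$, and divisible by $Z_v$ distinct linear forms. Therefore
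$$n-D(v)\ge Z_v-P_v.\tag{6}$$

Consider an edge $e$ from $v$ to $w$, oriented so that $D(v)\ge D(w)$. Let $\bar e$ be the reversed edge, and put $\sigma=(D(v)-D(w))/m(e)$. Comparing orders of $Q$ in (5) gives three facts.

- The function $f_v$ can have a pole at $-\alpha(e)/l$ only if $l\le\sigma$.
- The function $f_w$ vanishes at $\alpha(\bar e)/l=-\alpha(e)/l$ whenever $l<\sigma$.
- The function $f_w$ has no pole at any point $-\alpha(\bar e)/l$.

So each unoriented edge contributes at least $-1$ to $\sum_v(Z_v-P_v)$. Summing (6) over all vertices gives
$$\sum_v\big(n-D(v)\big)\ge-\frac{n\chi}2.$$
Thus the average of $D$ is at most $3n/2$. ∎

*Proof of Proposition 1.1.* The case $n=1$ is trivial. Let $n\geq 2$ and $k=\lfloor3n/2\rfloor$.

By Proposition 5.2, at most $\frac{k+1/2}{k+1}\chi$ vertices are at distance greater than $k$ from $p$. So the ball of radius $k$ about $p$ contains at least $\chi/(2k+2)$ vertices. It contains at most $1+n+\dots+n^k\le2n^k$ vertices. Hence
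$$\chi\le4(k+1)n^k\le(6n+4)\,n^{3n/2}.\qquad∎$$

## 6. Applications to positive monotone spaces

*Proof of Theorems B and C.* For a positive monotone space, (1) and Proposition 1.1 give
$$\operatorname{per}(M)=\sum_em(e)\le\tfrac32n^2(6n+4)\,n^{3n/2}.$$
So Theorem A applies with a value of $P$ that depends only on $n$.

Part (2) gives finitely many cohomology rings with Chern classes, and hence finitely many systems of Chern numbers. By the theorem of Milnor and Novikov, the Chern numbers determine the complex cobordism class. This proves Theorem B.

For Theorem C, take the convex hulls of the sets $\tilde\mu(V)$ for the finitely many models in part (1). The polytope $\mu(M)$ is the convex hull of $\mu(V)$, so up to translation it is the image of one of these under $\rho$. If $M$ is maximal, then $\rho$ is a surjection between lattices of equal rank, and hence an isomorphism. ∎

The graphs of positive monotone Hamiltonian GKM spaces are called *reflexive GKM graphs* [GHS]. The last step of the proof also gives the following.

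**Corollary 6.1.** *For each $n$ there are finitely many maximal reflexive GKM graphs of valency $n$, up to isomorphism. Every reflexive GKM graph of valency $n$ is a projection of one of finitely many abstract GKM graphs.*

**Corollary 6.2.** *In each dimension, the positive monotone Hamiltonian GKM spaces that are formal have finitely many diffeomorphism types.*

*Proof.* For $n\le2$ the spaces are toric, and the claim follows from Theorem C and Delzant's theorem.

Let $n\ge3$. The spaces are simply connected, since they have cell decompositions with only even-dimensional cells. By [KT, Theorem 2.2], a closed simply connected formal manifold of dimension at least five is determined, up to finitely many diffeomorphism types, by its integral cohomology ring and real Pontryagin classes. Theorem B leaves finitely many possibilities for these data. ∎

## 7. Open questions

1. Is every positive monotone Hamiltonian GKM space formal? By Corollary 6.2, this would settle the diffeomorphism version of (E) for GKM actions.
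2. What is the true order of growth of the constants in Theorems A–C?
3. Does Theorem A(2) have an analogue for all Hamiltonian actions with isolated fixed points, with the Euler characteristic and the perimeter both bounded? Our argument uses pairwise independence in Lemma 3.1 and in Step 3 of Proposition 3.6, and gives no information about circle actions.

## References

[B+] T. Bogart, C. Haase, M. Hering, B. Lorenz, B. Nill, A. Paffenholz, G. Rote, F. Santos, H. Schenck, *Finitely many smooth $d$-polytopes with $n$ lattice points*, Israel J. Math. 207 (2015); arXiv:1010.3887.

[CK] I. Charton, L. Kessler, *Monotone symplectic six-manifolds that admit a Hamiltonian GKM action are diffeomorphic to smooth Fano threefolds*, arXiv:2308.10541.

[FP] J. Fine, D. Panov, *Hyperbolic geometry and non-Kähler manifolds with trivial canonical bundle*, Geom. Topol. 14 (2010).

[Gi] A. Givental, *Equivariant Gromov–Witten invariants*, Internat. Math. Res. Notices (1996), no. 13.

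[GHS] L. Godinho, F. von Heymann, S. Sabatini, *12, 24 and beyond*, Adv. Math. 319 (2017).

[GS] L. Godinho, S. Sabatini, *New tools for classifying Hamiltonian circle actions with isolated fixed points*, Found. Comput. Math. 14 (2014).

[GT] R. Goldin, S. Tolman, *Towards generalizing Schubert calculus in the symplectic category*, J. Symplectic Geom. 7 (2009).

[GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Equivariant cohomology, Koszul duality, and the localization theorem*, Invent. Math. 131 (1998).

[GZ] V. Guillemin, C. Zara, *The existence of generating families for the cohomology ring of a graph*, Adv. Math. 174 (2003).

[Hi] A. Hirschi, *Properties of Gromov–Witten invariants defined via global Kuranishi charts*, arXiv:2312.03625.

[Ho] D. Holmes, *Hamiltonian GKM spaces via Gromov–Witten theory*, arXiv:2611.14020.

[HM] D. Holmes, G. Muratore, *Computations in equivariant Gromov–Witten theory of GKM spaces*, arXiv:2509.07562.

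[Ki] F. Kirwan, *Cohomology of quotients in symplectic and algebraic geometry*, Princeton University Press, 1984.

[KM] J. Kollár, T. Matsusaka, *Riemann–Roch type inequalities*, Amer. J. Math. 105 (1983).

[KMM] J. Kollár, Y. Miyaoka, S. Mori, *Rational connectedness and boundedness of Fano manifolds*, J. Differential Geom. 36 (1992).

[KSZ] P. Konstantis, S. Sabatini, L. Zoller, *Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces*, arXiv:2606.28768.

[KT] M. Kreck, G. Triantafillou, *On the classification of manifolds up to finite ambiguity*, Canad. J. Math. 43 (1991), 356–370.

[Ku] S. Kuroki, *Upper bounds for the dimension of tori acting on GKM manifolds*, J. Math. Soc. Japan 71 (2019).

[LS] C.-C. M. Liu, A. Sheshmani, *Equivariant Gromov–Witten invariants of algebraic GKM manifolds*, SIGMA 13 (2017); arXiv:1407.1370.

[Zo] L. Zoller, *On integral Chang–Skjelbred computations with disconnected isotropy groups*, preprint, 2024.
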